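# A short proof of the fractional heat semigroup distance formula in Lipschitz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, Saksman, Yang, Yuan and Zhang showed that the distance from $f\in\Lambda_s(\mathbb R^n)$ to a subspace $\Lambda_X^s$ is comparable to a critical index defined by the fractional heat semigroup. We give a short proof by multiplying the wavelet coefficients of $f$ by a slowly varying cutoff. In a natural equivalent norm, the proof gives an exact identity. It also weakens the hypotheses $\alpha r>s+3$ and $L>\alpha r+1$ to $\alpha r>s$ and $L>s$. The only result quoted is the classical wavelet characterization of $\Lambda_s$.

## 1. The theorem

### 1.1 Setting

We use the framework of [1, 2]. Fix $s,\alpha>0$ and $r\in\mathbb N$. The space $\Lambda_s$ consists of the continuous real functions on $\mathbb R^n$ with
$$\|f\|_{\Lambda_s}=\|f\|_\infty+\sup_{0<|h|\le1}|h|^{-s}\|\Delta_h^{\lfloor s\rfloor+1}f\|_\infty<\infty .$$

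**Cubes.** For $j\ge0$, let $\mathcal D_j$ be the family of cubes $I=2^{-j}(m+[0,1)^n)$, $m\in\mathbb Z^n$. Such a cube has *level* $j$ and side $\ell(I)=2^{-j}$. Put $\mathcal D=\bigcup_j\mathcal D_j$. The boxes $T(I)=I\times(\ell(I)/2,\ell(I)]$ partition $H=\mathbb R^n\times(0,1]$. For $\mathcal A\subset\mathcal D$ and $E\subset H$, write
$$\mathcal A_j=\mathcal A\cap\mathcal D_j,\qquad T(\mathcal A)=\bigcup_{I\in\mathcal A}T(I),\qquad E_j=E\cap T(\mathcal D_j).$$
The hyperbolic metric $\rho$ on $\mathbb R^{n+1}_+$ is given by
$$\cosh\rho\big((x,t),(x',t')\big)=\frac{|x-x'|^2+t^2+t'^2}{2tt'}.\tag{1}$$

**Wavelets.** Fix a Daubechies system of integer regularity $L>s$. It has a father wavelet $\psi_0\in C_c^L$ and mother wavelets $\psi_1,\dots,\psi_{2^n-1}\in C_c^L$, the latter with vanishing moments up to order $L$. Let
$$\Omega_0=\{0\}\times\mathcal D_0,\qquad\Omega_1=\{1,\dots,2^n-1\}\times\mathcal D,\qquad\Omega=\Omega_0\cup\Omega_1.$$
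For $\omega=(l,I_\omega)\in\Omega$ with $I_\omega=2^{-j}(m+[0,1)^n)$, put
$$e_\omega(x)=2^{-js}\psi_l(2^jx-m),\qquad c_\omega(f)=2^{j(s+n)}\int f(x)\psi_l(2^jx-m)\,dx .$$

**Theorem W** (Lemarié–Meyer [7]; see [8, §6.4]). *The map $f\mapsto c(f)=(c_\omega(f))_\omega$ is an isomorphism of $\Lambda_s$ onto $\ell^\infty(\Omega)$, with inverse $c\mapsto\sum_\omega c_\omega e_\omega$.*

Since $\sum_\omega|e_\omega|$ is bounded, this series may be convolved term by term with any $L^1$ function.

**The subspace.** Let $X$ be a quasi-normed lattice of sequences $\{f_j\}_{j\ge0}$ of measurable functions on $\mathbb R^n$, on which the left and right shifts are bounded. Terms with negative index are always taken to be zero, or empty in the case of sets. Define
$$\Lambda_X^s=\Big\{f\in\Lambda_s:\ \Big\{\sum_{\omega:\,I_\omega\in\mathcal D_j}|c_\omega(f)|\mathbf 1_{I_\omega}\Big\}_{j}\in X\Big\}.$$
Call $\mathcal A\subset\mathcal D$ **small** if $\{\sum_{I\in\mathcal A_j}\mathbf 1_I\}_j\in X$. Subfamilies and finite unions of small families are small.

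We assume one of the following two conditions. Each comes with a size $\mu(E)$ for measurable $E\subset H$.

**Assumption I.** There are $\theta,C>0$ such that, for all countable (possibly finite or empty) families of balls $\{B_{k,j}\}_k$, $j\geq 0$,
$$\Big\|\Big\{\Big[\sum_k\mathbf 1_{2B_{k,j}}\Big]^\theta\Big\}_j\Big\|_X\le C\Big\|\Big\{\Big[\sum_k\mathbf 1_{B_{k,j}}\Big]^\theta\Big\}_j\Big\|_X .$$
In this case put $\mu(E)=\big\|\big\{\big[\int_0^1\mathbf 1_{E_j}(\cdot,t)\frac{dt}t\big]^\theta\big\}_j\big\|_X$.

**Assumption II.** There is a $[0,\infty]$-valued function $\nu$ on sequences $\{A_j\}_{j\ge0}$ of measurable subsets of $\mathbb R^{n+1}_+$ with the following properties.

1. $\nu$ is monotone, $\nu(\{A_j\cup B_j\})\le C\nu(\{A_j\})+C\nu(\{B_j\})$, and $\nu(\{A_{j\pm1}\})\le C\nu(\{A_j\})$.
2. Suppose that $\nu(\{A_j\})<\infty$ and that, for some $\delta_1,\delta_2\in(0,\frac1{10})$,
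$$|B_\rho(z,\delta_1)\cap A_j|\ge\delta_2|B_\rho(z,\delta_1)|\qquad(j\ge0,\ z\in A_j).\tag{2}$$
Then $\nu(\{N_R(A_j)\})<\infty$ for all $R>1$, where $N_R$ denotes the hyperbolic $R$-neighborhood.
3. A family $\mathcal A$ is small if and only if $\nu(\{T(\mathcal A_j)\})<\infty$.

In this case put $\mu(E)=\nu(\{E_j\})$.

Under either assumption $\mu$ is monotone, and
$$\mathcal A\text{ is small}\iff\mu(T(\mathcal A))<\infty.\tag{3}$$
Under Assumption I this holds because $\int_{\ell/2}^{\ell}dt/t=\log2$.

**The critical indices.** For $f\in\Lambda_s$, let $u(\cdot,t)=e^{-t(-\Delta)^{\alpha/2}}f$ and
$$Uf(x,t)=t^{\alpha r-s}(\partial_{n+1}^ru)(x,t^\alpha),\qquad(x,t)\in H.$$
Define
$$V(f,\varepsilon)=\{I\in\mathcal D_0:|c_{(0,I)}(f)|>\varepsilon\},\qquad D(f,\varepsilon)=\{z\in H:|Uf(z)|>\varepsilon\},$$
$$\varepsilon_0(f)=\inf\{\varepsilon>0:V(f,\varepsilon)\text{ is small}\},\qquad\varepsilon_1(f)=\inf\{\varepsilon>0:\mu(D(f,\varepsilon))<\infty\}.$$
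In [2], these indices are called $\varepsilon_X^0f$ and $\varepsilon_Xf$ under Assumption I, and $\varepsilon^0_{X,\nu}$ and $\varepsilon_{X,\alpha,\nu}f$ under Assumption II.

### 1.2 Statement

**Theorem.** *Let $\alpha r>s$ and $L>s$, and let $X$ satisfy Assumption I or Assumption II. Then*
$$\|f\|_*=\sup_{\omega\in\Omega_0}|c_\omega(f)|+\sup_H|Uf|$$
*is an equivalent norm on $\Lambda_s$, and for every $f\in\Lambda_s$,*
$$\inf_{g\in\Lambda_X^s}\|f-g\|_*=\varepsilon_0(f)+\varepsilon_1(f).\tag{4}$$
*Consequently*
$$\inf_{g\in\Lambda_X^s}\|f-g\|_{\Lambda_s}\sim\varepsilon_0(f)+\varepsilon_1(f),\tag{5}$$
*with constants depending only on $n,s,\alpha,r$ and the wavelet system.*

### 1.3 Previous results and what is new

Formulas of this kind go back to Jones's formula for the distance from a Bloch function to BMOA; see Ghatage and Zheng [5]. Nicolau and Soler i Gibert [9] treated the Zygmund class on the line. Saksman and Soler i Gibert [10] treated the subspace $J_s(\mathrm{bmo})$ for $0<s\le1$ in all dimensions, including a semigroup formula with $\alpha=1$, $r=2$.

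The best previous result is due to Dai, Saksman, Yang, Yuan and Zhang [2, Theorems 3.5 and 3.12]. It is (5) under the hypotheses $\alpha r>s+3$ and $L>\alpha r+1$. Their proof starts from the finite-difference distance theorems of [1]. It then compares the level sets of differences and of $Uf$ in both directions. This uses pointwise kernel estimates, $K$-functionals, and estimates for higher-order ball averages from their work on convolution families [3]. The December 2026 paper [3] still quotes the theorem with $\alpha r>s+3$, and I know of no other proof.

The proof below uses none of those tools and treats both assumptions together. Its idea is that $U$ almost commutes with multiplication of the wavelet coefficients by a slowly varying cutoff. A cutoff that vanishes where $|Uf|$ is large therefore produces the approximant directly. We never have to locate the large wavelet coefficients, or the large differences, of $f$.

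Besides the proof, three things are new:

- the identity (4);
- the range $\alpha r>s$, which is sharp (§4) and, unlike that of [2], includes the parameters of [10];
- the condition $L>s$, which is already required to define $\Lambda^s_X$.

The ingredients have precedents. Truncation of wavelet series and hyperbolic enlargement of level sets are used in [10, 1], and Lemma 4 is a simple form of their enlargement lemmas. Lemma 2 is an almost-diagonal estimate in the style of Frazier and Jawerth [4]. Lemmas 1 and 3 are standard Littlewood–Paley arguments. Slowly varying cutoffs are borrowed from Sjöstrand [12] and the theory of localized and band-dominated operators; see [6, 11].

## 2. Four lemmas

From now on, $C$ depends only on $n,s,\alpha,r$ and the wavelets. We write $g_t(x)=t^{-n}g(x/t)$.

For $I=2^{-j}(m+[0,1)^n)$, let $z_I=(2^{-j}m,2^{-j})\in T(I)$, and put
$$d(I,J)=\rho(z_I,z_J),\qquad\mathcal A^R=\{J\in\mathcal D:d(J,\mathcal A)<R\},$$
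where $d(J,\emptyset)=\infty$. By (1), $\rho$ is invariant under horizontal translations and under dilations. Hence all boxes $T(I)$ have the same finite hyperbolic diameter.

Fix a real Schwartz function $\Phi$ with $\widehat\Phi\in C_c^\infty$ and $\widehat\Phi=1$ near $0$, and put $\phi=\Phi-\Phi_2$. Then $\widehat\phi$ is supported in an annulus, and $\sum_{i\in\mathbb Z}\widehat\phi(2^{-i}\xi)=1$ for $\xi\ne0$.

Define the kernel $k$ by
$$\widehat k(\xi)=(-1)^r|2\pi\xi|^{\alpha r}e^{-|2\pi\xi|^\alpha}.$$

**Lemma 1.** *If $0\le\beta<\alpha r$, then $\|k\|_{(\beta)}:=\int|k(y)|(1+|y|)^\beta dy<\infty$, and $\int kp=0$ for every polynomial $p$ of degree at most $\beta$.*

*Proof.* Define $h^i$ by $\widehat{h^i}(\xi)=\widehat\phi(\xi)\widehat k(2^i\xi)$. These Fourier transforms are supported in a fixed annulus. Each of their derivatives is $O(2^{i\alpha r})$ for $i\le0$ and $O(2^{-i})$ for $i>0$. The same bounds therefore hold for each Schwartz seminorm of $h^i$.

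It follows that $\|(h^i)_{2^{-i}}\|_{(\beta)}$ is $O(2^{i(\alpha r-\beta)})$ for $i\le0$ and $O(2^{-i})$ for $i>0$. So $\sum_i(h^i)_{2^{-i}}$ converges in this norm, and taking Fourier transforms shows that its sum is $k$. All moments of every term vanish. ∎

Differentiating the multiplier $e^{-t|2\pi\xi|^\alpha}$ in $t$ gives
$$Uf(x,t)=t^{-s}\,k_t*f(x).\tag{6}$$
This is legitimate for bounded $f$: by Lemma 1 with $\beta=0$, applied to each order of differentiation, the differentiated kernels are continuous $L^1$-valued functions of $t>0$.

Now assume $\alpha r>s$, and fix $\sigma,\beta$ with $s<\sigma<\beta<\min\{\alpha r,\lfloor s\rfloor+1\}$. The next lemma is the main estimate.

**Lemma 2.** (a) *There is a constant $C_0$ such that, for all $I\in\mathcal D$ and $z\in T(I)$,*
$$\sum_{\omega\in\Omega}\big(1+d(I,I_\omega)\big)\,|Ue_\omega(z)|\le C_0 .$$

(b) *Given $f\in\Lambda_s$ and $\eta>0$, there is $\delta\in(0,\frac12)$ such that, for every $I\in\mathcal D$, the oscillation of $Uf$ on any cube $P\subset T(I)$ of side $\delta\ell(I)$ is less than $\eta$.*

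*Proof.* (a) Let $z=(x,t)$. We first sum over the $\omega$ with a fixed type $l$ and level $j$. Put $\tau=2^jt$ and $v=2^jx-m$, so that $v$ runs over a translate of $\mathbb Z^n$.

If $\tau\le1$, let $Q_v$ be the Taylor polynomial of $\psi_l$ at $v$ of degree $\lfloor s\rfloor$. If $\tau>1$, let $Q_v=0$. By (6) and Lemma 1,
$$Ue_\omega(z)=\tau^{-s}\int k(y)\,\Psi_v(y)\,dy,\qquad\text{where }\Psi_v(y)=(\psi_l-Q_v)(v-\tau y).$$
For $\tau\le1$, Taylor's theorem and $L\ge\lfloor s\rfloor+1$ give
$$|\Psi_v(y)|\le C\min\{|\tau y|^{\lfloor s\rfloor},|\tau y|^{\lfloor s\rfloor+1}\}\le C|\tau y|^\sigma.$$
So for every $\tau$ we have $|\Psi_v(y)|\le C\min\{1,\tau^\sigma\}(1+|y|)^\sigma$.

Fix $y$. Then $\Psi_v(y)=0$ unless $v$ or $v-\tau y$ lies in $\operatorname{supp}\psi_l$. This leaves at most $C$ values of $v$, all with $|v|\le C+\tau|y|$. For these values, (1) and $\rho(z_I,z)\le C$ give
$$1+d(I,I_\omega)\le C+\rho(z,z_{I_\omega})\le C+\log\frac{|v|^2+\tau^2+1}{\tau}\le C(1+|\log\tau|)(1+|y|)^{\beta-\sigma}.$$
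Summing over $v$ under the integral sign, the terms of type $l$ and level $j$ contribute at most
$$C\min\{\tau^{-s},\tau^{\sigma-s}\}(1+|\log\tau|)\,\|k\|_{(\beta)}.$$
Since $0<s<\sigma$ and $\tau=2^jt$, the sum over $j$ and $l$ is at most $C\|k\|_{(\beta)}$, uniformly in $t$.

(b) The proof of (a) applies to any kernel $\kappa$ with $\|\kappa\|_{(\beta)}<\infty$ and vanishing moments up to order $\lfloor s\rfloor$. Expanding $f$ in wavelets, we get
$$|t^{-s}\kappa_t*f(x)|\le C\|\kappa\|_{(\beta)}\|c(f)\|_\infty\qquad\text{on }H.$$
Take $\kappa(y)=\lambda^{-s-n}k((y+w)/\lambda)-k(y)$. The left side is then $|Uf(x+tw,\lambda t)-Uf(x,t)|$. Moreover $\|\kappa\|_{(\beta)}\to0$ as $(w,\lambda)\to(0,1)$, by continuity of translations and dilations in $L^1((1+|y|)^\beta dy)$. This gives (b). ∎

**Lemma 3.** *For $f\in\Lambda_s$ we have $\|f\|_*\sim\|f\|_{\Lambda_s}$.*

*Proof.* Theorem W and Lemma 2(a) give $\|f\|_*\le C\|f\|_{\Lambda_s}$.

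For the converse, let $\omega\in\Omega_1$ have level $j$. For bounded smooth $g$, the vanishing moments of the wavelets and Taylor's theorem give
$$|c_\omega(g)|\le C\min\{2^{js}\|g\|_\infty,\ 2^{j(s-L)}\|\nabla^Lg\|_\infty\}.\tag{7}$$
Let $N\ge1$. Since $\widehat k$ is smooth and nonzero away from the origin, $\phi_N=h*k$ for a Schwartz function $h$ depending on $N$. By telescoping,
$$f=\Phi_{2N}*f+\sum_{i\ge0}f^i,\qquad f^i=\phi_{N2^{-i}}*f=h_{2^{-i}}*(k_{2^{-i}}*f),$$
with bounded pointwise convergence. By (6),
$$\|f^i\|_\infty\le C_N2^{-is}\|f\|_*,\qquad\|\nabla^Lf^i\|_\infty\le C_N2^{i(L-s)}\|f\|_*.$$
Also $\|\nabla^L(\Phi_{2N}*f)\|_\infty\le CN^{-L}\|f\|_\infty$. Hence (7) yields
$$|c_\omega(f)|\le CN^{-L}\|f\|_\infty+C_N\|f\|_*\sum_{i\ge0}\min\{2^{(j-i)s},2^{(j-i)(s-L)}\}.$$
The last sum is bounded uniformly in $j$. For $\omega\in\Omega_0$ we have $|c_\omega(f)|\le\|f\|_*$ by definition. Theorem W now gives
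$$\|f\|_{\Lambda_s}\le CN^{-L}\|f\|_{\Lambda_s}+C_N\|f\|_*.$$
Choose $N$ with $CN^{-L}\le\frac12$. ∎

Apart from (3) and the monotonicity of $\mu$, the next lemma is our only use of Assumptions I and II.

**Lemma 4.** *Let $\mu(E)<\infty$, $\delta>0$ and $\mathcal A\subset\mathcal D$. Suppose that for each $I\in\mathcal A$, the set $E\cap T(I)$ contains an axis-parallel cube $P_I$ of side $\delta\ell(I)$. Then $\mathcal A^R$ is small for every $R>0$.*

*In particular, taking $E=T(\mathcal A)$: if $\mathcal A$ is small, then so is $\mathcal A^R$.*

*Proof.* By (1), if $d(I,J)<R$, then the levels of $I$ and $J$ differ by at most $2R$, and $\operatorname{diam}(I\cup J)\le C_R\,\ell(I)$. Below, $M$ is a large integer depending only on $R,\delta,n$.

*Under Assumption I.* Let $B_I\subset I$ be the ball inscribed in the projection of $P_I$ to $\mathbb R^n$. Then
$$\delta\sum_{I\in\mathcal A_j}\mathbf 1_{B_I}\le\int_0^1\mathbf 1_{E_j}(\cdot,t)\frac{dt}t .$$
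Applying Assumption I $M$ times, we see that the functions $G_j=[\sum_{I\in\mathcal A_j}\mathbf 1_{2^MB_I}]^\theta$ form a sequence in $X$. If $I\in\mathcal A$ and $d(I,J)<R$, then $J\subset2^MB_I$. Therefore
$$\sum_{J\in(\mathcal A^R)_j}\mathbf 1_J\le\sum_{|i|\le2R}G_{j+i}.$$
Since the shifts are bounded on $X$, the family $\mathcal A^R$ is small.

*Under Assumption II.* Decreasing $\delta$, we may assume that every $P_I$ has hyperbolic diameter less than $\frac1{20}$. Put $A_j=\bigcup_{I\in\mathcal A_j}P_I\subset E_j$, so that $\nu(\{A_j\})<\infty$. For $z\in P_I$, the ball $B_\rho(z,\frac1{20})$ contains $P_I$ and has volume at most $C\ell(I)^{n+1}=C\delta^{-n-1}|P_I|$. So (2) holds, and $\nu(\{N_M(A_j)\})<\infty$.

If $I\in\mathcal A$ and $d(I,J)<R$, then $T(J)\subset N_M(P_I)$. Therefore
$$T\big((\mathcal A^R)_j\big)\subset\bigcup_{|i|\le2R}N_M(A_{j+i}).$$
By properties 1 and 3 of $\nu$, the family $\mathcal A^R$ is small. ∎

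## 3. Proof of the theorem

By Lemma 3, it suffices to prove (4).

**Lower bound.** Let $g\in\Lambda_X^s$ and $\eta>0$. Put
$$a=\sup_{\omega\in\Omega_0}|c_\omega(f-g)|,\qquad b=\sup_H|U(f-g)|.$$
The family $\mathcal A=\{I_\omega:|c_\omega(g)|>\eta\}$ is small, by the lattice property of $X$. It contains $V(f,a+\eta)$, so $\varepsilon_0(f)\le a+\eta$.

Choose $R>\|c(g)\|_\infty/\eta$, and let $I\notin\mathcal A^R$. For each $\omega$, either $|c_\omega(g)|\le\eta$ or $d(I,I_\omega)\ge R$. In both cases
$$|c_\omega(g)|\le\eta\,\big(1+d(I,I_\omega)\big).$$
Lemma 2(a) then gives $|Ug|\le C_0\eta$ on $T(I)$. Hence
$$D(f,b+C_0\eta)\subset T(\mathcal A^R),$$
and $\varepsilon_1(f)\le b+C_0\eta$ by Lemma 4 and (3). Letting $\eta\to0$, we obtain
$$\varepsilon_0(f)+\varepsilon_1(f)\le a+b=\|f-g\|_* .$$
Taking $g=0$ shows in particular that both indices are finite.

**Upper bound.** Let $a>\varepsilon_0(f)$, $b>\varepsilon_1(f)$ and $\eta>0$. Put
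$$\mathcal B=\Big\{I\in\mathcal D:\sup_{T(I)}|Uf|>b+\eta\Big\}.$$
By Lemma 2(b), there is $\delta>0$ such that $D(f,b)\cap T(I)$ contains an axis-parallel cube of side $\delta\ell(I)$ for every $I\in\mathcal B$. Since $\mu(D(f,b))<\infty$, Lemma 4 shows that $\mathcal B$ is small. Hence $\mathcal A=\mathcal B\cup V(f,a)$ is small.

For $R>0$, define
$$\chi(I)=\min\Big\{1,\frac{d(I,\mathcal A)}R\Big\},\qquad F=\sum_\omega\chi(I_\omega)\,c_\omega(f)\,e_\omega .$$
By Theorem W, $F\in\Lambda_s$ and $c_\omega(F)=\chi(I_\omega)c_\omega(f)$. The coefficients of $g=f-F$ are bounded and vanish unless $I_\omega\in\mathcal A^R$. This family is small by Lemma 4, so $g\in\Lambda_X^s$.

It remains to estimate $\|F\|_*$. Since $\chi=0$ on $V(f,a)$, we have $|c_\omega(F)|\le a$ for $\omega\in\Omega_0$.

Let $I\in\mathcal D$ and $z\in T(I)$. Since $\chi=0$ on $\mathcal B$, we have $\chi(I)|Uf(z)|\le b+\eta$. Since $|\chi(J)-\chi(I)|\le d(I,J)/R$, Lemma 2(a) gives
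$$|UF(z)-\chi(I)Uf(z)|=\Big|\sum_\omega\big(\chi(I_\omega)-\chi(I)\big)c_\omega(f)\,Ue_\omega(z)\Big|\le\frac{C_0\|c(f)\|_\infty}{R}.$$
Therefore
$$\|f-g\|_*=\|F\|_*\le a+b+\eta+\frac{C_0\|c(f)\|_\infty}R .$$
Let $R\to\infty$, and then let $\eta\to0$, $a\downarrow\varepsilon_0(f)$ and $b\downarrow\varepsilon_1(f)$. This proves (4). ∎

## 4. The condition $\alpha r>s$ is sharp

Suppose that $\alpha r\le s$. Take $X=\ell^1(L^1)$, which satisfies Assumption I with $\theta=1$, and take $0\ne f\in C_c^\infty$. By (7) and compactness of the supports, $f\in\Lambda_X^s$. So the left side of (5) is zero.

On the other hand, $|Uf(x,t)|\ge|(\partial_{n+1}^ru)(x,t^\alpha)|$ on $H$. As $t\to0$, the right side converges uniformly to the nonzero continuous function $|(-\Delta)^{\alpha r/2}f|$. Thus for some $\varepsilon,t_0>0$ and some ball $B$, the set $D(f,\varepsilon)$ contains $B\times(0,t_0)$. Then $\mu(D(f,\varepsilon))=\infty$, so $\varepsilon_1(f)>0$ and (5) fails.
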